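\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,enumitem}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sinf}{\mathbb{S}_\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title{Representing Polish groupoids via cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that an open $\sigma$-locally Polish groupoid is, up to Borel equivalence, the groupoid of models of a continuous $\cL_{\omega_1\omega}$-sentence on the Urysohn sphere $\UU$. We construct a Borel cocycle into $\Iso(\UU)$ and recover the groupoid from the Mackey range of this cocycle, using the fact that two comeager sets intersect. The argument applies directly to all open quasi-Polish groupoids, and it also yields the version for non-Archimedean groupoids and discrete logic.
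\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the relation between two settings for classification problems in descriptive set theory: Polish group actions and Polish groupoids. Its purpose is to give a short proof that the two agree up to Borel equivalence.

A continuous action of a Polish group $\Gamma$ on a Polish space $Y$ determines an open Polish groupoid, its \defn{action groupoid} $\Gamma \ltimes Y$. The basic examples are the \defn{logic actions}, of $\Sinf$ on discrete structures with universe $\NN$ and of $\Iso(\UU)$ on metric structures whose universe is the Urysohn sphere; see \cite{BK}, \cite{IMI}, \cite{CL}. Ramsay \cite{Ram} and Lupini \cite{Lup} extended much of the theory of such actions to general open Polish groupoids, and Lupini asked whether these produce any new orbit equivalence relations, up to Borel bireducibility. Chen \cite{Ch1} showed that they do not, by representing the groupoids themselves. We prove Chen's theorem in the following form.

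\begin{theorem}[Theorem~\ref{thm:main}]
\label{thm:intro-metric}
Let $G$ be an open quasi-Polish groupoid, for instance an open $\sigma$-locally Polish one. There are a countable single-sorted relational language $\cL$, a $\{0,1\}$-valued continuous $\cL_{\omega_1\omega}$-sentence $\phi$, and a Borel equivalence $G \to \Iso(\UU) \ltimes \Mod_\UU(\cL,\phi)$ which is injective on objects.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:main}]
\label{thm:intro-discrete}
If $G$ is moreover non-Archimedean, the same holds with a discrete sentence $\phi$ and the groupoid $\Sinf \ltimes \Mod_\NN(\cL,\phi)$.
\end{theorem}

Theorem~\ref{thm:intro-discrete} and the $\sigma$-locally Polish case of Theorem~\ref{thm:intro-metric} are the main results of \cite{Ch1}. Chen later obtained a Borel equivalence in the quasi-Polish case, and beyond, by a reduction to \cite{Ch1}; see \cite[4.4.10--11]{Ch3}. We know of no other proof. Our contribution is the argument, which uses no result of those two papers.

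\subsection{Cocycles and their ranges}

Suppose first that $G$ is a Polish group. Given an embedding $c : G \to \Gamma$ into another Polish group, $G$ is equivalent to $\Gamma \ltimes Y$, where $Y$ is the set of left translates of the closed set $c(G)$. There is no need to exhibit $G$ as an automorphism group.

We do the same for a groupoid $G$. Write $\sigma(g)$ for the source of $g$, and $G_x$ for the set of morphisms with target $x$. The first half of the proof produces a Borel cocycle $c : G \to \Gamma$ such that
\[
j(g) := (c(g), \sigma(g))
\]
has a continuous inverse on each $G_x$, for a suitable Polish topology on the objects. To get $c$, we put a left-invariant metric on a comeager part of each $G_x$, enlarge that part to a copy of $\UU$, and let $G$ act by left translation.

In the second half, we observe that $j$, being Borel, embeds a comeager part of $G_x$ as a dense $G_\delta$ subset of some closed set $S_x$. If $\gamma S_x = S_y$, then two comeager subsets of $S_y$ meet, so $\gamma j(g) = j(h)$ for some $g \in G_x$ and $h \in G_y$. Hence $\gamma = c(hg^{-1})$. Thus $x \mapsto S_x$ is a full and faithful functor to an action of $\Gamma$ on closed sets, and closed sets are easily coded as structures.

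\subsection{Relation to earlier work}

The proof in \cite{Ch1} first identifies $G$ topologically with the isomorphism groupoid of a continuous family of structures. This requires non-Hausdorff topometric spaces, \'etale and metric-\'etale structures, fiberwise powerspaces, two Yoneda lemmas and a Pettis theorem. All of these are replaced here by the intersection argument above. Since we only need a Borel metric, a first-choice recursion replaces the paracompactness argument of \cite{Ram}, \cite{Bun}, and no separation axiom beyond $T_0$ is needed. We also need neither the rigidity of Kat\v{e}tov's tower nor a Borel back-and-forth construction. The price is that we do not recover the topological representations \cite[1.4, 1.5]{Ch1}, which are of independent interest.

Several ideas are borrowed. From \cite{Ch1} we keep the plan of metrizing the fibers invariantly and applying Kat\v{e}tov's construction \cite{Kat}, whose use in Borel reductions goes back to \cite{GK}, \cite{EFP}. We also keep the use of large section uniformization to invert a functor. Passing to a comeager part of a groupoid to gain metrizability appears in \cite{Ch3}. The space of translates of the sets $S_x$ is a form of the \defn{Mackey range} of $c$ \cite{Mac}. Proposition~\ref{prop:range} is accordingly a Baire category analog of a theorem of Khoshkam--Skandalis on locally compact groupoids (\cite[1.8]{KS}; see \cite[6.2]{RS}), and the intersection argument is the familiar one by which $G_\delta$ orbits are classified by their closures (cf.\ \cite{Eff}). The coding of closed sets as structures is that of \cite[\S2.7]{BK} and \cite[\S2]{CL}.

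\subsection{Contents of paper}

Sections~\ref{sec:spaces} and~\ref{sec:logic} fix conventions and state the background we use: classical descriptive set theory, standard facts about $\UU$, and, as in \cite{Ch1}, the Lopez-Escobar theorems. Section~\ref{sec:fibers} metrizes the fibers, and Section~\ref{sec:cocycle} constructs the cocycle. Section~\ref{sec:range} treats its range and deduces the main theorems.

\section{Spaces and groupoids}
\label{sec:spaces}

\subsection{Quasi-Polish spaces}

A space is \defn{quasi-Polish} if it is homeomorphic to a $\mathbf{\Pi}^0_2$ subspace of a countable power of the Sierpi\'nski space. We need only the following facts (see \cite{deB}, \cite{Ch2}).
\begin{itemize}
\item Quasi-Polish spaces are second-countable, $T_0$ and Baire.
\item The fibers of a continuous map between quasi-Polish spaces are quasi-Polish.
\item Every quasi-Polish topology has a Polish refinement with the same Borel sets.
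\item A space which is \defn{$\sigma$-locally Polish}, i.e., a countable union of open Polish subspaces, is quasi-Polish.
\end{itemize}

\begin{lemma}
\label{lem:generic}
A Borel map $f : Z \to Z'$ from a quasi-Polish space to a Polish space has a continuous restriction to some comeager Polish subspace $D \subseteq Z$.
\end{lemma}
\begin{proof}
Let $Z^*$ be a Polish refinement of $Z$ with the same Borel sets. The Borel map $(\mathrm{id}, f) : Z \to Z^* \times Z'$ has a continuous restriction to a dense $G_\delta$ set $D \subseteq Z$ \cite[8.38]{Kec}. The two topologies agree on $D$, and $D$ is $G_\delta$ in $Z^*$.
\end{proof}

For Polish $Z$, we write $\cF(Z)$ for the standard Borel space of closed subsets of $Z$, whose Borel sets are generated by the conditions $S \cap O \neq \emptyset$ for open $O$. The membership relation is Borel, and a continuous action of a Polish group on $Z$ induces a Borel action on $\cF(Z)$ (see \cite[\S12.C]{Kec}, \cite{BK}). We also use freely that, in standard Borel spaces, sets which are both analytic and coanalytic are Borel, maps with Borel graphs are Borel, and injective Borel images of Borel sets are Borel \cite[14.11, 14.12, 15.2]{Kec}.

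\subsection{Borel selection}

The \defn{large section uniformization theorem} \cite[18.6]{Kec} says the following. Let $W, Z$ be standard Borel and let $(I_w)_{w \in W}$ be $\sigma$-ideals on $Z$ such that $\{(v,w) \mid C_{v,w} \in I_w\}$ is Borel for every standard Borel $V$ and Borel $C \subseteq V \times W \times Z$. Then every Borel $A \subseteq W \times Z$ with $A_w \notin I_w$ for all $w$ contains the graph of a Borel map $W \to Z$.

All our Borel choices are made with the next lemma, which combines this theorem with the usual proof of the Montgomery--Novikov theorem \cite[16.1]{Kec}.

\begin{lemma}
\label{lem:select}
Let $W$ be standard Borel, $Z$ quasi-Polish, and $(Z_w)_{w \in W}$ a family of Baire subspaces of $Z$ such that $W_O := \{w \mid Z_w \cap O \neq \emptyset\}$ is Borel for each open $O \subseteq Z$. Then for every Borel $A \subseteq W \times Z$, the set
\[
\{w \mid A_w \cap Z_w \text{ is nonmeager in } Z_w\}
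\]
is Borel, and there is a Borel map $f$ on this set with $f(w) \in A_w$.
\end{lemma}
\begin{proof}
For open $O$, put $A^O := \{w \mid A_w \cap O \cap Z_w \text{ is nonmeager in } Z_w\}$. For Borel $B \subseteq W$, open $O' \subseteq Z$, and Borel $A, A_n \subseteq W \times Z$, we have
\[
(B \times O')^O = B \cap W_{O \cap O'}, \qquad
\Bigl(\bigcup_n A_n\Bigr)^O = \bigcup_n A_n^O, \qquad
(\neg A)^O = \bigcup_{U \subseteq O} (W_U \setminus A^U).
\]
Here $U$ runs over a countable basis, and the last identity uses the Baire property. By induction on $A$, every $A^O$ is Borel. Applied with $V \times W$ in place of $W$, this also shows that the $\sigma$-ideals $I_w := \{C \subseteq Z \mid C \cap Z_w \text{ is meager in } Z_w\}$ satisfy the hypothesis of the uniformization theorem. Apply that theorem over $A^Z$.
\end{proof}

\subsection{Groupoids and cocycles}

We regard a \defn{groupoid} $G$ as its set of morphisms, and identify the objects with the units $G^0 \subseteq G$. The source and target maps are $\sigma, \tau : G \to G^0$, and $gh$ is defined when $\sigma(g) = \tau(h)$. The \defn{fiber} over $x \in G^0$ is $G_x := \tau^{-1}(x)$.

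An \defn{open quasi-Polish groupoid} is one in which $G$ and $G^0$ are quasi-Polish, the operations are continuous, and $\tau$ is open. Its fibers are nonempty and quasi-Polish, and left translation by $k : x \to y$ is a homeomorphism $G_x \to G_y$ which preserves sources. Because $\tau$ is open, Lemma~\ref{lem:select} applies to the family $(G_x)_{x \in G^0}$. The groupoid is \defn{non-Archimedean} if every neighborhood of a unit $x$ contains an open subgroupoid containing $x$. A subgroupoid is a subset closed under products and inverses; it need not contain all units.

A \defn{Borel equivalence} is a Borel functor $F : G \to H$ for which there are a Borel functor $F' : H \to G$ and Borel natural isomorphisms $FF' \cong 1_H$ and $F'F \cong 1_G$. On objects, $F$ and $F'$ are then Borel reductions between the \defn{orbit equivalence relations}, which relate two objects when there is a morphism between them.

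For an action of a group $\Gamma$ on $Y$, the \defn{action groupoid} $\Gamma \ltimes Y$ has objects $y \in Y$ and morphisms $(\gamma, y) : y \to \gamma y$. A \defn{cocycle} $c : G \to \Gamma$ is a map with $c(gh) = c(g)c(h)$ whenever $gh$ is defined.

\section{Metric spaces and infinitary logic}
\label{sec:logic}

\subsection{The Urysohn sphere}

All (pseudo)metrics take values in $[0,1]$, and \defn{isometries} are bijective. For a pseudometric space $M$, let $\widehat M$ be the completion of its metric quotient. We say that $M$ has the \defn{extension property} if for every finite $A \subseteq M$ and every $f : A \to [0,1]$ with
\begin{equation}
\label{eq:katetov}
|f(a) - f(a')| \le d(a,a') \le f(a) + f(a') \qquad (a, a' \in A),
\end{equation}
some $b \in M$ has $d(a,b) = f(a)$ for all $a \in A$. We use two classical facts about the \defn{Urysohn sphere} $\UU$ (see \cite{Kat}, \cite{Usp}, and also \cite{Pet} for the first).
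\begin{enumerate}[label=(U\arabic*),leftmargin=3em]
\item If $M$ is separable and has the extension property, then $\widehat M$ is isometric to $\UU$.
\item Every Polish group embeds as a topological group in $\Iso(\UU)$.
\end{enumerate}
The second is needed only to make our functor injective on objects.

From now on, $\XX$ denotes either $\UU$ or $\NN$ with the $\{0,1\}$-valued metric. The group $\Iso(\XX)$ is Polish under pointwise convergence and acts continuously on $\XX$. Note that $\Iso(\NN) = \Sinf$.

\subsection{Spaces of structures}

Let $\cL$ be a countable single-sorted relational language. A \defn{structure} on $\XX$ interprets each $n$-ary symbol as a map $\XX^n \to [0,1]$ which is $1$-Lipschitz for the sum metric.\footnote{The maximum metric would do equally well: the structures we construct are $1$-Lipschitz for both.} When $\XX = \NN$, we require values in $\{0,1\}$ and read $0$ as ``true''. The structures form a Polish space $\Mod_\XX(\cL)$ under pointwise convergence, on which $\Iso(\XX)$ acts by $Q^{\gamma M}(\vec u) := Q^M(\gamma^{-1} \vec u)$. Sentences are those of continuous logic when $\XX = \UU$ and of discrete logic when $\XX = \NN$. The set of models of $\phi$ is denoted $\Mod_\XX(\cL, \phi)$; it is invariant and Borel. The converse is our only contact with syntax.

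\begin{theorem}[Lopez-Escobar \cite{LE} for $\NN$; Coskey--Lupini {\cite[1.2]{CL}} for $\UU$]
\label{thm:le}
Every $\Iso(\XX)$-invariant Borel subset of $\Mod_\XX(\cL)$ equals $\Mod_\XX(\cL,\phi)$ for a $\{0,1\}$-valued $\cL_{\omega_1\omega}$-sentence $\phi$.
\end{theorem}

\begin{lemma}
\label{lem:code}
Let $W$ be a Polish space, and let $\Gamma := \Iso(\XX)$ act on $\Gamma \times W$ by left translation of the first coordinate. For some $\cL$, there is an equivariant Borel injection $\cF(\Gamma \times W) \to \Mod_\XX(\cL)$.
\end{lemma}
\begin{proof}
Fix a dense sequence $(a_i)$ in $\XX$ and a basis $(V_m)$ of $W$. For $n \ge 1$ and $m \in \NN$, take an $n$-ary symbol $Q_{n,m}$. Send a closed set $S$ to the structure
\[
Q^S_{n,m}(\vec u) := \inf \bigl\{ \max_{i<n} d(u_i, \gamma a_i) \bigm| (\gamma, w) \in S,\ w \in V_m \bigr\},
\]
where $\inf \emptyset = 1$. This map is equivariant. For $0 < r \le 1$, we have $Q^S_{n,m}(\vec u) < r$ iff $S$ meets $\{\gamma \mid \max_{i<n} d(u_i, \gamma a_i) < r\} \times V_m$. These sets form an open basis of $\Gamma \times W$, so the map is Borel and injective.
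\end{proof}

\section{The fibers of a groupoid}
\label{sec:fibers}

For the rest of the paper, fix an open quasi-Polish groupoid $G$ with a basis $(O_n)_{n \in \NN}$. When $\XX = \NN$, we assume that $G$ is non-Archimedean.

\subsection{Invariant entourages}

Fix an enumerated countable family $\cB$ of symmetric open subsets of $G$ which contains $G$ and includes a neighborhood basis at every unit. For $\XX = \UU$, use the sets $O_n \cap O_n^{-1}$. For $\XX = \NN$, we take $\cB$ to consist of subgroupoids, by choosing an open subgroupoid between $O_m$ and $O_n$ for each pair $m,n$ for which there is one.

For $x \in G^0$, put $B_0(x) := G$, and let $B_{n+1}(x)$ be the first $B \in \cB$ such that
\[
x \in B, \qquad B \cdot B \cdot B \subseteq B_n(x), \qquad x \in O_n \implies B \subseteq O_n.
\]
Such a $B$ exists by continuity of multiplication. By induction, each map $B_n : G^0 \to \cB$ is Borel. For $g,h$ in the same fiber, define
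\[
g \mathrel{R_n} h \iff g^{-1}h \in B_n(\sigma(g)) \text{ and } B_m(\sigma(g)) = B_m(\sigma(h)) \text{ for all } m \le n.
\]
The \defn{fine topology} on $G$ is obtained by adjoining the sets $\{g \mid B_n(\sigma(g)) = B\}$, for $n \in \NN$ and $B \in \cB$, to the given topology. It has a countable basis of Borel sets, and left translations between fibers are fine homeomorphisms. Topological terms, in particular ``meager'', refer to the given topology unless marked ``fine''.

\begin{lemma}
\label{lem:entourage}
The relations $R_n$ are Borel and invariant under left translation. On each fiber $G_x$:
\begin{enumerate}[label=(\alph*)]
\item $R_n$ is reflexive, symmetric, and finely open in $G_x \times G_x$. If $\XX = \NN$, it is also transitive.
\item $R_0 = G_x \times G_x$, and $R_{n+1} \subseteq R_{n+1} \circ R_{n+1} \circ R_{n+1} \subseteq R_n$.
\item If for each $n$ we have $g \mathrel{R_n} g_l$ for all large $l$, then $g_l \to g$.
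\end{enumerate}
\end{lemma}
\begin{proof}
Borelness, invariance and (a) are immediate from the definition. For (b), the sources of the terms of an $R_{n+1}$-chain $g_0, g_1, g_2, g_3$ share the same sets $B_0, \dotsc, B_{n+1}$, and
\[
g_0^{-1} g_3 = (g_0^{-1}g_1)(g_1^{-1}g_2)(g_2^{-1}g_3) \in B_{n+1} \cdot B_{n+1} \cdot B_{n+1} \subseteq B_n.
\]
For (c), if $\sigma(g) \in O_n$, then eventually $g^{-1} g_l \in B_{n+1}(\sigma(g)) \subseteq O_n$. So $g^{-1}g_l \to \sigma(g)$, and we multiply on the left by $g$.
\end{proof}

\subsection{Dense sections}

Let $P_x$ be what remains of $G_x$ after removing all its finely open subsets that are meager in $G_x$. By second-countability, $P_x$ is comeager in $G_x$. Since left translations preserve both topologies, $k P_x = P_y$ for every $k : x \to y$.

\begin{lemma}
\label{lem:sections}
The set $P := \bigcup_x P_x$ is Borel, and there are Borel maps $s_0, s_1, \dotsc : G^0 \to G$ such that $\{s_i(x) \mid i \in \NN\}$ is a finely dense subset of $P_x$ for every $x$.
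\end{lemma}
\begin{proof}
Let $(C_i)$ be a basis of Borel sets for the fine topology, with $C_0 = G$. By Lemma~\ref{lem:select}, the set $N_i := \{x \mid C_i \cap G_x \text{ is nonmeager in } G_x\}$ is Borel. Hence so is
\[
P = G \setminus \bigcup_i \bigl(C_i \setminus \tau^{-1}(N_i)\bigr).
\]
The same lemma gives a Borel choice of $s_i(x) \in C_i \cap P_x$ for $x \in N_i$. We have $N_0 = G^0$; put $s_i(x) := s_0(x)$ for $x \notin N_i$. If $C_i$ meets $P_x$, then $x \in N_i$, and so $s_i(x) \in C_i$.
\end{proof}

\subsection{Metrization}

We apply the chain construction from the Birkhoff--Kakutani theorem (see \cite[Ch.~6]{Kel}) inside $P_x$. For $g,h \in P_x$, let $d(g,h)$ be the infimum of the \defn{weights} $\sum_{i<m} 2^{-n_i}$ of all chains
\[
g = g_0 \mathrel{R_{n_0}} g_1 \mathrel{R_{n_1}} \dotsb \mathrel{R_{n_{m-1}}} g_m = h \qquad (g_i \in P_x).
\]
This is a pseudometric bounded by $1$, and left translations $P_x \to P_y$ are isometries.

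\begin{lemma}
\label{lem:metric}
The function $d$ is Borel on $\{(g,h) \in P^2 \mid \tau(g) = \tau(h)\}$, the points $s_i(x)$ are $d$-dense in $P_x$, and $d(g,h) < 2^{-n}$ implies $g \mathrel{R_n} h$.
\end{lemma}
\begin{proof}
Since the $R_n$ are finely open, the intermediate points of a chain can be replaced, one at a time, by points $s_i(x)$, without changing the weight. Thus $d$ is a countable infimum of Borel functions. Likewise each $g \in P_x$ is $R_n$-related to some $s_i(x)$, which gives density.

Finally, we show by induction on its length that a chain of weight $w < 2^{-n}$ has $R_n$-related endpoints. Length $0$ is trivial. Otherwise, remove a link so that the two remaining chains, possibly of length $0$, each have weight at most $w/2$. By induction, each of them has $R_{n+1}$-related endpoints. So does the removed link, as its weight is less than $2^{-n}$. Now use Lemma~\ref{lem:entourage}(b).
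\end{proof}

\section{Isometric actions and cocycles}
\label{sec:cocycle}

\subsection{Kat\v{e}tov's construction}
\label{sec:katetov}

We arrange Kat\v{e}tov's construction so that its underlying set does not depend on the metric. For a set $M$, let
\[
E(M) := M \sqcup \{\text{finite subsets of } M \times [0,1]\}, \qquad E^\infty(M) := \bigcup_n E^n(M).
\]
We think of elements of $E^\infty(M)$ as terms over $M$. A map $M \to M'$ induces, functorially, maps $E^n(M) \to E^n(M')$ for $n \le \infty$, by substitution.

A pseudometric $d$ on $M$ extends to $E(M)$ by
\[
d(t,t') := \sup_{b \in M} |f_t(b) - f_{t'}(b)|, \qquad
f_t(b) := \min\bigl(\{1\} \cup \{r + d(a,b) \mid (a,r) \in t\}\bigr).
\]
In such formulas, a point $a \in M$ is read as $\{(a,0)\}$, so that $f_a = d(a,-)$. Each $f_t$ is $1$-Lipschitz, so the supremum may be taken over any dense set. Iterating, we get a pseudometric on $E^\infty(M)$, and isometries $M \to M'$ induce isometries $E^\infty(M) \to E^\infty(M')$.

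Let $T_n \subseteq E^n(\NN)$, for $n \le \infty$, be the countable set of terms in which all the numbers $r$ are rational.

\begin{lemma}
\label{lem:katetov}
If $\NN \to M$ has dense image, then so does the induced map $T_n \to E^n(M)$ for each $n \le \infty$, and the completion of $E^\infty(M)$ is isometric to $\UU$.
\end{lemma}
\begin{proof}
Moving each $a$ and each $r$ in $t$ by at most $\varepsilon$ changes $f_t$ by at most $2\varepsilon$. Density follows by induction. By (U1), it remains to check the extension property. Let $A \subseteq E^n(M)$ be finite, let $f$ satisfy \eqref{eq:katetov}, and let $t \in E^{n+1}(M)$ be the graph of $f$. For $a \in A$, the left inequality in \eqref{eq:katetov} gives $f_t(a) = f(a)$. For all $b \in E^n(M)$, we have
\[
d(a,b) - f(a) \le f_t(b) \le d(a,b) + f(a),
\]
where the lower bound holds because $d(a,b) \le f(a) + f(a') + d(a',b)$ for all $a' \in A$. Hence $d(t,a) = f(a)$.
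\end{proof}

\subsection{An isometric action}

A \defn{Borel isometric action} of $G$ consists of pseudometric spaces $M_x$ for $x \in G^0$, isometries $g \cdot (-) : M_{\sigma(g)} \to M_{\tau(g)}$ depending functorially on $g \in G$, a countable set $T$, and a dense family $(t(x))_{t \in T}$ in each $M_x$, such that the functions
\[
\delta_{t,t'}(g) := d\bigl(g \cdot t(\sigma(g)),\, t'(\tau(g))\bigr) \qquad (t,t' \in T)
\]
are Borel on $G$.

\begin{lemma}
\label{lem:action}
There is a Borel isometric action of $G$ such that each $\widehat{M_x}$ is isometric to $\XX$, and such that for $g, g_0, g_1, \dotsc$ in a single fiber,
\begin{equation}
\label{eq:conv}
\forall t \in T\ \bigl(g_l \cdot t(\sigma(g_l)) \to g \cdot t(\sigma(g))\bigr)
\implies g_l \, s_0(\sigma(g_l)) \to g \, s_0(\sigma(g)) \text{ in } G.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Case $\XX = \NN$.} Let $M_x := \bigsqcup_n P_x / R_n$, with the $\{0,1\}$-valued metric and the action by left translation. Let $T := \NN^2$, and for $t = (n,i)$ let $t(x)$ be the $R_n$-class of $s_i(x)$. The classes are finely open, so these points exhaust $M_x$. Thus $M_x$ is countably infinite. The functions $\delta_{t,t'}$ are Borel because the $R_n$ and $s_i$ are. Taking $t = (n,0)$ for all $n$ and using Lemma~\ref{lem:entourage}(c) gives \eqref{eq:conv}.

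\emph{Case $\XX = \UU$.} Let $M_x := E^\infty(P_x)$, with the action induced by left translation. Let $T := T_\infty$, and let $t(x)$ be the result of substituting $s_i(x)$ for each $i$ in $t$. By Lemmas~\ref{lem:metric} and~\ref{lem:katetov}, these points are dense and $\widehat{M_x}$ is isometric to $\UU$. For $t,t' \in T_0 = \NN$, the function $\delta_{t,t'}$ is Borel by Lemma~\ref{lem:metric}. For $t, t' \in T_{n+1}$, it is Borel by induction, since
\[
\delta_{t,t'}(g) = \sup_{b \in T_n} |f_{t,b}(g) - f_{t',b}(\tau(g))|,
\quad\text{where } f_{t,b}(g) := \min\bigl(\{1\} \cup \{r + \delta_{a,b}(g) \mid (a,r) \in t\}\bigr).
\]
Taking $t = 0 \in T_0$ and using Lemmas~\ref{lem:metric} and~\ref{lem:entourage}(c) gives \eqref{eq:conv}.
\end{proof}

\subsection{The cocycle}

Say that a Borel cocycle $c$ from $G$ to a Polish group \defn{reflects convergence} if $G^0$ has a Polish topology with the same Borel sets, giving a space $G^0_*$, such that for $g, g_0, g_1, \dotsc$ in a single fiber,
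\[
c(g_l) \to c(g) \ \text{ and } \ \sigma(g_l) \to \sigma(g) \text{ in } G^0_* \implies g_l \to g \text{ in } G.
\]

\begin{proposition}
\label{prop:cocycle}
There is a Borel cocycle $c : G \to \Gamma := \Iso(\XX)$ which reflects convergence. It can be chosen so that $c(g) = 1$ implies $\sigma(g) = \tau(g)$.
\end{proposition}
\begin{proof}
Take the action from Lemma~\ref{lem:action}. We first choose isometries $\widehat{M_x} \to \XX$. Let $Z \subseteq \XX^T$ be the $G_\delta$ set of dense families, and put
\[
Z_x := \{p \in Z \mid d(p_t, p_{t'}) = \delta_{t,t'}(x) \text{ for all } t,t' \in T\}.
\]
The relation $p \in Z_x$ is Borel, and $Z_x$ is closed in $Z$. Its elements are the images of $(t(x))_t$ under the isometries $\widehat{M_x} \to \XX$, so $Z_x$ is a single $\Gamma$-orbit. Hence for open $O \subseteq Z$,
\[
Z_x \cap O \neq \emptyset \iff Z_x \subseteq \Gamma O.
\]
As a condition on $x$, the left side is analytic. The right side is coanalytic, since $\Gamma O$ is open. So the condition is Borel, and Lemma~\ref{lem:select} gives a Borel map $p$ with $p(x) \in Z_x$.

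Let $\theta_x : \widehat{M_x} \to \XX$ be the isometry taking each $t(x)$ to $p_t(x)$. Extend the action to the completions, and for $g : x \to y$ put
\[
c(g) := \theta_y \circ (g \cdot (-)) \circ \theta_x^{-1}.
\]
This is a cocycle. Its graph is Borel, because $c(g)$ is the unique $\gamma \in \Gamma$ with $d(\gamma p_t(x), p_{t'}(y)) = \delta_{t,t'}(g)$ for all $t,t'$.

Choose $G^0_*$ so that the Borel maps $p : G^0_* \to Z$ and $s_0 : G^0_* \to G$ are continuous \cite[13.11]{Kec}. Let $g_l : x_l \to y$ and $g : x \to y$ be such that $c(g_l) \to c(g)$, and $x_l \to x$ in $G^0_*$. For every $t \in T$,
\[
\theta_y(g_l \cdot t(x_l)) = c(g_l)\, p_t(x_l) \longrightarrow c(g)\, p_t(x) = \theta_y(g \cdot t(x)).
\]
By \eqref{eq:conv}, $g_l s_0(x_l) \to g s_0(x)$. Also $s_0(x_l) \to s_0(x)$, so $g_l = (g_l s_0(x_l))\, s_0(x_l)^{-1} \to g$. Thus $c$ reflects convergence.

For the last assertion, take a Borel injection $u : G^0 \to \Gamma$ and an embedding of topological groups $e : \Gamma \times \Gamma \to \Gamma$. The latter exists by (U2) if $\XX = \UU$, and because $\NN \sqcup \NN \cong \NN$ if $\XX = \NN$. Replace $c$ by
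\[
g \mapsto e\bigl(c(g),\, u(\tau(g))\, u(\sigma(g))^{-1}\bigr). \qedhere
\]
\end{proof}

\section{Representation}
\label{sec:range}

\subsection{The Mackey range}

\begin{proposition}
\label{prop:range}
Let $c : G \to \Gamma$ be a Borel cocycle into a Polish group which reflects convergence, as witnessed by $G^0_*$. Let $\Gamma$ act on $Z := \Gamma \times G^0_*$ by left translation of the first coordinate. Then there are an invariant Borel set $Y \subseteq \cF(Z)$ and a Borel map $x \mapsto S_x$ from $G^0$ to $Y$ such that
\[
F : G \to \Gamma \ltimes Y, \qquad F(g) := (c(g), S_{\sigma(g)}),
\]
is a Borel equivalence.
\end{proposition}
\begin{proof}
\emph{The functor.} Define $j : G \to Z$ by $j(g) := (c(g), \sigma(g))$. It is Borel and satisfies $j(kg) = c(k) j(g)$. If $g,h \in G_x$ and $j(g) = j(h)$, then the constant sequence at either one converges to the other, so $g = h$ because $G$ is $T_0$. Thus $j|G_x$ is injective. Its inverse is continuous, since $c$ reflects convergence and $Z$ is metrizable.

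By Lemma~\ref{lem:generic}, $j$ is continuous on some comeager Polish subspace $D_x \subseteq G_x$, and is therefore an embedding there. Put $S_x := \overline{j(D_x)}$. A Polish subspace of a Polish space is $G_\delta$, so
\begin{equation}
\label{eq:comeager}
j(D_x) \text{ is comeager in the nonempty closed set } S_x.
\end{equation}
For open $O \subseteq Z$, the set $D_x \cap j^{-1}(O)$ is open in $D_x$, so it is either empty or nonmeager in $G_x$. Hence
\[
S_x \cap O \neq \emptyset \iff j^{-1}(O) \cap G_x \text{ is nonmeager in } G_x.
\]
This shows that $S_x$ does not depend on $D_x$ and, by Lemma~\ref{lem:select}, that $x \mapsto S_x$ is Borel. Left translation by $k : x \to y$ is a homeomorphism $G_x \to G_y$ taking $j^{-1}(O) \cap G_x$ onto $j^{-1}(c(k)O) \cap G_y$, so we also get
\begin{equation}
\label{eq:equivariant}
c(k) S_x = S_y.
\end{equation}
Thus $F$ is a Borel functor $G \to \Gamma \ltimes \cF(Z)$. It is faithful because $j$ is injective on fibers.

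\emph{Fullness.} Suppose $\gamma S_x = S_y$. By \eqref{eq:comeager}, both $\gamma j(D_x)$ and $j(D_y)$ are comeager in $S_y$. So there are $g \in G_x$ and $h \in G_y$ with $\gamma c(g) = c(h)$ and $\sigma(g) = \sigma(h)$. Then $hg^{-1} : x \to y$ and $c(hg^{-1}) = \gamma$.

\emph{The essential image.} Put $Y := \{\gamma S_x \mid (\gamma,x) \in Z\}$, and consider the Borel set $A \subseteq \cF(Z) \times Z$ with sections
\[
A_S := \{(\gamma, x) \in S \mid \gamma S_x = S\}.
\]
If $S \notin Y$, then $A_S$ is empty. If $S = \gamma S_x$, then $A_S \supseteq \gamma j(D_x)$, because $\gamma c(g) S_{\sigma(g)} = \gamma S_x$ for $g \in G_x$ by \eqref{eq:equivariant}. So $Y$ is exactly the set of $S$ for which $A_S$ is nonmeager in $S$. Apply Lemma~\ref{lem:select} with $W := \cF(Z)$ and $Z_S := S$. It shows that $Y$ is Borel, and gives a Borel map $S \mapsto (\gamma_S, x_S)$ on $Y$ with $\gamma_S S_{x_S} = S$.

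\emph{The inverse.} Since $F$ is full and faithful, for each morphism $(\gamma, S)$ of $\Gamma \ltimes Y$ and each $x \in G^0$ there are unique morphisms
\begin{align*}
F'(\gamma,S) &: x_S \to x_{\gamma S} &&\text{with } c(F'(\gamma,S)) = \gamma_{\gamma S}^{-1}\, \gamma\, \gamma_S, \\
\beta_x &: x_{S_x} \to x &&\text{with } c(\beta_x) = \gamma_{S_x}.
\end{align*}
The maps $F'$ and $\beta$ have Borel graphs. Parallel morphisms with the same value under $c$ are equal, so these formulas show that $F'$ is a functor and that $\beta : F'F \cong 1$ is natural. The first formula also says that $S \mapsto (\gamma_S, S_{x_S})$ is a natural isomorphism $FF' \cong 1$.
\end{proof}

\subsection{Groupoids of models}

\begin{theorem}
\label{thm:main}
Let $G$ be an open quasi-Polish groupoid. Let $\XX = \UU$, or let $\XX = \NN$ and $G$ be non-Archimedean. There are a countable single-sorted relational language $\cL$, a $\{0,1\}$-valued $\cL_{\omega_1\omega}$-sentence $\phi$, and a Borel equivalence $G \to \Iso(\XX) \ltimes \Mod_\XX(\cL,\phi)$ which is injective on objects.
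\end{theorem}
\begin{proof}
Propositions~\ref{prop:cocycle} and~\ref{prop:range} give a Borel equivalence $G \to \Iso(\XX) \ltimes Y$. If $S_x = S_y$, then by fullness some $k : x \to y$ has $c(k) = 1$, whence $x = y$. By Lemma~\ref{lem:code}, $Y$ is equivariantly Borel isomorphic to an invariant Borel subset of some $\Mod_\XX(\cL)$. By Theorem~\ref{thm:le}, that subset has the form $\Mod_\XX(\cL,\phi)$.
\end{proof}

\begin{corollary}
Open quasi-Polish groupoids, open Polish groupoids, action groupoids of Borel actions of Polish groups, and the groupoids $\Iso(\UU) \ltimes \Mod_\UU(\cL,\phi)$ all represent the same Borel equivalence classes. In particular, the orbit equivalence relation of any open $\sigma$-locally Polish groupoid is Borel bireducible with that of a continuous action of a Polish group on a Polish space.
\end{corollary}
\begin{proof}
A Borel action of a Polish group on a standard Borel space is continuous for some Polish topology with the same Borel sets \cite[5.2.1]{BK}, and its action groupoid is then open and Polish. Combine this with Theorem~\ref{thm:main}.
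\end{proof}

\begin{thebibliography}{EFP$^+$}

\bibitem[BK]{BK} H.~Becker and A.~S.~Kechris, \emph{The descriptive set theory of Polish group actions}, London Math.\ Soc.\ Lecture Note Series \textbf{232}, Cambridge University Press, 1996.

\bibitem[Bun]{Bun} M.~R.~Buneci, \emph{A Urysohn type lemma for groupoids}, Theory Appl.\ Categ.\ \textbf{32} (2017), 970--994.

\bibitem[Ch1]{Ch1} R.~Chen, \emph{Representing Polish groupoids via metric structures}, arXiv:1908.03268, 2019.

\bibitem[Ch2]{Ch2} R.~Chen, \emph{Notes on quasi-Polish spaces}, arXiv:1809.07440, 2018.

\bibitem[Ch3]{Ch3} R.~Chen, \emph{Componentwise Polish groupoids and equivalence relations}, arXiv:2507.04138, 2025.

\bibitem[CL]{CL} S.~Coskey and M.~Lupini, \emph{A L\'opez-Escobar theorem for metric structures, and the topological Vaught conjecture}, Fund.\ Math.\ \textbf{234} (2016), 55--72.

\bibitem[deB]{deB} M.~de~Brecht, \emph{Quasi-Polish spaces}, Ann.\ Pure Appl.\ Logic \textbf{164} (2013), 356--381.

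\bibitem[Eff]{Eff} E.~G.~Effros, \emph{Transformation groups and $C^*$-algebras}, Ann.\ of Math.\ \textbf{81} (1965), 38--55.

\bibitem[EFP$^+$]{EFP} G.~A.~Elliott, I.~Farah, V.~Paulsen, C.~Rosendal, A.~S.~Toms, and A.~T\"ornquist, \emph{The isomorphism relation for separable $C^*$-algebras}, Math.\ Res.\ Lett.\ \textbf{20} (2013), 1071--1080.

\bibitem[GK]{GK} S.~Gao and A.~S.~Kechris, \emph{On the classification of Polish metric spaces up to isometry}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{161} (2003), no.~766.

\bibitem[IMI]{IMI} A.~Ivanov and B.~Majcher-Iwanow, \emph{Polish $G$-spaces and continuous logic}, Ann.\ Pure Appl.\ Logic \textbf{168} (2017), 749--775.

\bibitem[Kat]{Kat} M.~Kat\v{e}tov, \emph{On universal metric spaces}, in: General Topology and its Relations to Modern Analysis and Algebra VI (Prague, 1986), Heldermann, 1988, 323--330.

\bibitem[Kec]{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics \textbf{156}, Springer, 1995.

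\bibitem[Kel]{Kel} J.~L.~Kelley, \emph{General topology}, Van Nostrand, 1955.

\bibitem[KS]{KS} M.~Khoshkam and G.~Skandalis, \emph{Regular representation of groupoid $C^*$-algebras and applications to inverse semigroups}, J.\ Reine Angew.\ Math.\ \textbf{546} (2002), 47--72.

\bibitem[LE]{LE} E.~G.~K.~Lopez-Escobar, \emph{An interpolation theorem for denumerably long formulas}, Fund.\ Math.\ \textbf{57} (1965), 253--272.

\bibitem[Lup]{Lup} M.~Lupini, \emph{Polish groupoids and functorial complexity}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{369} (2017), 6683--6723.

\bibitem[Mac]{Mac} G.~W.~Mackey, \emph{Ergodic theory and virtual groups}, Math.\ Ann.\ \textbf{166} (1966), 187--207.

\bibitem[Pet]{Pet} A.~Petrunin, \emph{Pure metric geometry: introductory lectures}, arXiv:2007.09846, 2020.

\bibitem[Ram]{Ram} A.~Ramsay, \emph{The Mackey--Glimm dichotomy for foliations and other Polish groupoids}, J.\ Funct.\ Anal.\ \textbf{94} (1990), 358--374.

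\bibitem[RS]{RS} J.~Renault and S.~Sundar, \emph{Groupoids associated to semigroup actions}, arXiv:1402.2762, 2014.

\bibitem[Usp]{Usp} V.~V.~Uspenskij, \emph{On subgroups of minimal topological groups}, Topology Appl.\ \textbf{155} (2008), 1580--1606.

\end{thebibliography}

\end{document}
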